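\documentclass[12pt,a4paper]{article}

\usepackage{amsmath, amssymb, theorem}

\def\w{{\mathbf{w}}}
\def\C{{\mathbb C}}
\def\tG{{\widetilde G}}
\def\id{{\rm id}}
\def\Tr{{\rm Tr\,}}
\def\qed{{\hfill $\diamondsuit$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{notation}[proposition]{Notation}
}

\title{Cycle factorizations and the derivative of a determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burman and Zvonkine found a closed formula for the number of factorizations
of $n$-cycles into transpositions, counted with a separate weight for each
transposition. We prove this formula by differentiating a determinant. No
characters or exterior powers are needed, and the matrix-tree theorem is
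not assumed. We also give a short derivation of their formula for
$1$-faced graph embeddings.
\end{abstract}

\section{Introduction and main results}

Factorizations of an $n$-cycle into transpositions describe the coverings
of the sphere that are fully ramified over one point and simply ramified
over the other branch points. Their number in every genus was found by
Jackson~\cite{Jackson}; see also~\cite{ShShVa}, and~\cite{Goulden} for a
combinatorial approach. Burman and Zvonkine~\cite{BurZvo} discovered that
a product formula survives when every transposition is given its own
weight. The purpose of this note is to prove their theorem using only
elementary linear algebra.

\subsection{Hurwitz polynomials}

Fix $n \geq 1$ and commuting variables $w_{ij}=w_{ji}$, where
$1 \leq i \ne j \leq n$. The weight of a transposition $\tau=(i\,j) \in S_n$
is $w(\tau)=w_{ij}$. Permutations are multiplied from right to left.

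\begin{definition}
For $g \geq 0$ put $m=n+2g-1$. The {\em Hurwitz polynomial} is
$$
P_{g,n}(\w)=\sum w(\tau_1)\cdots w(\tau_m),
$$
where $(\tau_1,\dots,\tau_m)$ runs over the sequences of transpositions for
which $\tau_m\cdots\tau_1$ is an $n$-cycle.
\end{definition}

\begin{notation}
Let $T_n(\w)$ be the sum, over all trees on the vertex set
$\{1,\dots,n\}$, of the product of the variables $w_{ij}$ attached to the
edges. Let $A_n=(a_{ij})$ be the Laplacian matrix: $a_{ij}=-w_{ij}$ for
$i \ne j$ and $a_{ii}=\sum_{j \ne i}w_{ij}$. Put
$$
\phi(t)=\frac{\sinh(t/2)}{t/2}=\sum_{p\geq0}\frac{(t/2)^{2p}}{(2p+1)!},
\qquad R_n(\w)=\det\phi(A_n),
$$
and write $R_{g,n}$ for the part of degree $2g$ of the even series $R_n$.
\end{notation}

\begin{theorem}{\rm\cite[Theorem 1]{BurZvo}} \label{Thm:main}
For all $n \geq 1$ and $g \geq 0$,
$$
P_{g,n}(\w)=(n+2g-1)!\;T_n(\w)\;R_{g,n}(\w).
$$
\end{theorem}

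\begin{example}
Let $n=3$, $g=1$, and $w_{ij}=1$. Of the $81$ products of four
transpositions, $54$ are $3$-cycles. The eigenvalues of $A_3$ are $0,3,3$,
so $R_{1,3}=2\cdot 3^2/24=3/4$, and the right-hand side is
$4!\cdot3\cdot3/4=54$.
\end{example}

We know of two earlier proofs: the original one, and the proof of an
equivalent probabilistic statement by Alon and
Kozma~\cite[Theorem~1]{AloKoz}. Both expand the indicator function of the
$n$-cycles in irreducible characters, find that only hook diagrams occur,
and then use the spectrum of a weighted sum of transpositions in the hook
representations. In~\cite{BurZvo} this spectrum is computed by means of
exterior powers, while in~\cite{AloKoz} it is taken from
Bacher~\cite{Bacher}. Chapuy and Douvropoulos~\cite{ChaDou} extend the
character method to reflection groups.

Our proof replaces these steps by one differential equation
(Proposition~\ref{Prop:ode}). It rests on the familiar fact that the
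determinant is an affine function along any direction of rank one. This
fact is the counterpart of the ``Lie-algebra-like'' property
in~\cite{BurZvo}; see Remark~\ref{Rem:compare}. It is also a main tool in
the study of expected characteristic polynomials under random swaps by
Marcus, Spielman and Srivastava~\cite{MSS}, which was extended to
pseudo-reflections by Hall, Puder and Sawin~\cite{HPS}. The link between
shortest factorizations and trees is due to D\'enes~\cite{Denes}, and the
observation that it yields the matrix-tree theorem appears
in~\cite[Appendix]{AloKoz}.

\subsection{Graph embeddings}

Let $G$ be a connected graph; loops and multiple edges are allowed. An
{\em embedding} of $G$ is a choice of a cyclic order on the half-edges at
each vertex. Its {\em faces} are the closed walks obtained by always leaving
a vertex along the half-edge that follows the one of arrival. This is the
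usual encoding of cellular embeddings in oriented surfaces~\cite{LanZvo}.

Denote by $\tG$ the graph obtained by placing a new vertex, called a
{\em midpoint}, on each edge of~$G$. The edges of $\tG$ are thus the
half-edges of~$G$. For a set $D$ of half-edges and a vertex $v$ of $G$, let
$k_v$ be the number of elements of $D$ at~$v$.

\begin{definition}
Suppose that $G$ has first Betti number $2g$. A set $D$ of half-edges is a
{\em decoration} if its complement is a spanning tree of $\tG$ (so that
$|D|=2g$) and all the $k_v$ are even. Its {\em weight} is
$2^{-2g}\prod_v (k_v+1)^{-1}$.
\end{definition}

\begin{theorem}{\rm\cite[Theorem 2]{BurZvo}} \label{Thm:emb}
For a connected graph with first Betti number $2g$, the proportion of
$1$-faced embeddings among all embeddings is the total weight of the
decorations.
\end{theorem}

Theorem~\ref{Thm:main} is proved in Section~\ref{Sec:det}. For completeness
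we derive Theorem~\ref{Thm:emb} from it in Section~\ref{Sec:emb}.

\section{Determinants and operators of rank one} \label{Sec:det}

This section contains the entire proof of Theorem~\ref{Thm:main}. The
theorem is a polynomial identity, so we may take the $w_{ij}$ to be complex
numbers.

The group $S_n$ permutes the basis vectors of $\C^n$, preserving the
decomposition
$$
\C^n=V\oplus\C\,(1,\dots,1), \qquad V=\{z \mid z_1+\dots+z_n=0\}.
$$
In this section operators and determinants are taken on~$V$, unless stated
otherwise. Sums over $\tau$ run over all transpositions. Put
$$
A=\sum_\tau w(\tau)\,(1-\tau), \qquad W=\sum_\tau w(\tau).
$$
On $\C^n$ the first sum has matrix $A_n$ and annihilates $(1,\dots,1)$.
Since $\phi(0)=1$, it follows that
\begin{equation} \label{Eq:restrict}
\Tr A=2W, \qquad \det\phi(tA)=\sum_{g\geq0}R_{g,n}\,t^{2g}.
\end{equation}
For $\sigma\in S_n$ define
$$
F_\sigma(t)=e^{tW}\det\bigl(1-e^{-tA}\sigma\bigr).
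$$

\begin{proposition} \label{Prop:initial}
$F_\sigma(0)$ equals $n$ if $\sigma$ is an $n$-cycle and $0$ otherwise.
\end{proposition}

\paragraph{Proof.} If $\sigma$ has cycles of lengths $l_1,\dots,l_s$, its
characteristic polynomial on $\C^n$ is $\prod_i(x^{l_i}-1)$. Hence
$\det(x-\sigma)=\prod_i(x^{l_i}-1)/(x-1)$ on~$V$. Let $x \to 1$. \qed

\begin{proposition} \label{Prop:ode}
For every $\sigma\in S_n$,
$$
F_\sigma'=\sum_\tau w(\tau)\,F_{\tau\sigma}.
$$
\end{proposition}

\paragraph{Proof.} If an operator $N$ has rank one, then $\det(M+sN)$ is an
affine function of~$s$, because in a basis extending a basis of $\ker N$
only one column depends on~$s$. So the derivative of $\det$ at $M$ in the
direction $N$ equals $\det(M+N)-\det M$.

Now put $M_\sigma=1-e^{-tA}\sigma$. The difference
$M_{\tau\sigma}-M_\sigma=e^{-tA}(1-\tau)\sigma$ has rank one, since $1-\tau$
does, and
$$
M_\sigma'=e^{-tA}A\sigma=\sum_\tau w(\tau)\,(M_{\tau\sigma}-M_\sigma).
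$$
A directional derivative is linear in the direction, so the chain rule gives
$$
(\det M_\sigma)'=\sum_\tau w(\tau)\,(\det M_{\tau\sigma}-\det M_\sigma).
$$
Add $W\det M_\sigma$ to both sides and multiply by $e^{tW}$. \qed

\begin{proposition}{\rm\cite{Denes}} \label{Prop:trees}
$P_{0,n}=(n-1)!\;T_n$.
\end{proposition}

\paragraph{Proof.} View $n-1$ transpositions as edges on $\{1,\dots,n\}$. If
their product is an $n$-cycle, these edges form a connected graph, hence a
tree. Conversely, take the edges of a tree in any of the $(n-1)!$ orders.
Each edge joins two components of the forest formed by its predecessors. Its
endpoints therefore lie in different cycles of their product, and it merges
these two cycles. After $n-1$ steps one cycle remains. \qed

\paragraph{Proof of Theorem~\ref{Thm:main}.} Let $m=n+2g-1$. Applying
Proposition~\ref{Prop:ode} $m$ times and then
Proposition~\ref{Prop:initial}, we get
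$$
F_\id^{(m)}(0)=\sum_{\tau_1,\dots,\tau_m}
w(\tau_1)\cdots w(\tau_m)\,F_{\tau_m\cdots\tau_1}(0)=n\,P_{g,n}.
$$
On the other hand, $e^{tW}=\det e^{tA/2}$ by~\eqref{Eq:restrict}, so
$$
F_\id(t)=\det\bigl(e^{tA/2}-e^{-tA/2}\bigr)=\det\bigl(tA\,\phi(tA)\bigr)
=\det A\cdot\sum_{g\geq0}R_{g,n}\,t^{n+2g-1}.
$$
Therefore $n\,P_{g,n}=m!\;\det A\cdot R_{g,n}$. Since $R_{0,n}=1$, the case
$g=0$ and Proposition~\ref{Prop:trees} give $\det A=nT_n$. Substituting this
value proves the theorem. \qed

\begin{remark} \label{Rem:compare}
The identity $\det(1-X)=\sum_k(-1)^k\,\Tr\bigwedge^kX$ relates this proof to
the earlier ones. It turns Proposition~\ref{Prop:initial} into the hook
expansion used in~\cite{BurZvo,AloKoz}. Likewise, the rank one argument
corresponds to the fact that $1-\tau$ acts on exterior powers by the Leibniz
rule, found in~\cite{BurZvo} and studied further in~\cite{BurKul,ChaDou}.
The simplification comes from never expanding the determinant, which makes
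it unnecessary to identify the terms or to find their spectra.
\end{remark}

\section{Graph embeddings} \label{Sec:emb}

As in~\cite[Section~3]{BurZvo}, we subdivide the graph and compare one
coefficient on the two sides of Theorem~\ref{Thm:main}. A single subdivision
suffices, and the required coefficients of $R_n$ come from the diagonal
of~$A_n$.

Theorem~\ref{Thm:emb} is trivial for a graph without edges, so assume that
$G$ has an edge. Label the vertices of $\tG$ by $1,\dots,n$. The graph $\tG$
has $m=n+2g-1$ edges and no loops. Since midpoints have valency~$2$, the
graphs $G$ and $\tG$ have the same embeddings, with the same faces.

For an edge $h$ of $\tG$ let $\tau(h)$ be the transposition of its
endpoints. A numbering $h_1,\dots,h_m$ of the edges defines a permutation
$\pi=\tau(h_m)\cdots\tau(h_1)$. It also defines an embedding: at each vertex
take the edges in increasing order, the largest being followed by the
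smallest. We include a proof of the following fact from~\cite{BurZvo}.

\begin{proposition} \label{Prop:faces}
The number of faces of this embedding is the number of cycles of~$\pi$.
\end{proposition}

\paragraph{Proof.} A face is a cyclic sequence of directed edges. Call a
directed edge {\em initial} if it is the smallest edge at the vertex it
leaves; each vertex has exactly one. Along a face the numbers increase,
except on passing to an initial edge. So every face contains an initial edge.

Apply $\tau(h_1),\tau(h_2),\dots$ in turn to a point~$i$. The point first
moves along the initial edge of~$i$. After that it always leaves a vertex by
the smallest edge larger than the edge of arrival. It stops, at $\pi(i)$,
when it arrives at a vertex by the largest edge there. Thus it travels along
a face, and the next initial edge of this face is that of $\pi(i)$.
Consequently the initial edges of each face correspond to exactly one cycle
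of~$\pi$. \qed

\bigskip

Introduce a variable $x_h$ for each edge $h$ of $\tG$, and substitute for
$w_{ij}$ the sum of the $x_h$ over the edges joining $i$ and~$j$.

\begin{proposition} \label{Prop:stars}
Let $D$ be a set of half-edges containing at most one half of each edge
of~$G$. The coefficient of $\prod_{h\in D}x_h$ in $R_n$ is
$\prod_v\phi^{(k_v)}(0)$, where $v$ runs over the vertices of~$G$.
\end{proposition}

\paragraph{Proof.} We may compute modulo the relations $x_h=0$ for
$h\notin D$ and $x_h^2=0$ for $h\in D$. In $\tG$ the set $D$ is a disjoint
union of stars, hence a forest. Consider a term
$a_{i_1i_2}a_{i_2i_3}\cdots a_{i_pi_1}$ of $\Tr A_n^p$ whose indices are not
all equal. Either one of its factors is zero, or its off-diagonal factors
trace a closed walk in~$D$, which must use some edge twice. In both cases
the term vanishes. Hence $\Tr A_n^p=\sum_i a_{ii}^p$ for all $p\geq1$, and
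$$
R_n=\exp\Tr\ln\phi(A_n)=\prod_{i=1}^n\phi(a_{ii}).
$$
At a midpoint $a_{ii}^2=0$, so $\phi(a_{ii})=1$. At a vertex $v$ of $G$, the
entry $a_{vv}$ is a sum of $k_v$ variables that occur at no other vertex
of~$G$. Their product has coefficient $\phi^{(k_v)}(0)$ in $\phi(a_{vv})$.
\qed

\paragraph{Proof of Theorem~\ref{Thm:emb}.} Take the coefficient of
$x_{h_1}\cdots x_{h_m}$ on both sides of Theorem~\ref{Thm:main}.

On the left, by Proposition~\ref{Prop:faces}, we obtain the number of
numberings whose embedding is $1$-faced. Permuting the half-edges at each
vertex of $G$ shows that all embeddings arise from equally many numberings.
So this coefficient is $m!$ times the proportion of $1$-faced embeddings.

On the right, $T_n$ becomes the sum of the monomials of the spanning trees
of~$\tG$. The complement $D$ of such a tree has $2g$ elements. It never
contains both halves of an edge, since the midpoint would then be isolated.
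By Proposition~\ref{Prop:stars} the coefficient is
$$
m!\;\sum_D\prod_v\phi^{(k_v)}(0),
$$
the sum being over the complements of spanning trees. Finally,
$\phi^{(k)}(0)$ equals $2^{-k}/(k+1)$ for even $k$ and $0$ for odd~$k$. As
$\sum_v k_v=2g$, the term of $D$ is its weight if $D$ is a decoration, and
zero otherwise. \qed

\begin{thebibliography}{99}

\bibitem{AloKoz} {\bf G.\ Alon, G.\ Kozma.} {\em The probability of long
cycles in interchange processes.} -- Duke Math.\ J.~{\bf 162} (2013),
pp.~1567--1585. {\tt arXiv:1009.3723}.

\bibitem{Bacher} {\bf R.\ Bacher.} {\em Valeur propre minimale du laplacien
de Coxeter pour le groupe sym\'etrique.} -- J.\ Algebra~{\bf 167} (1994),
pp.~460--472.

\bibitem{BurKul} {\bf Yu.\ Burman, V.\ Kulishov.} {\em Lie elements and the
matrix-tree theorem.} -- {\tt arXiv:2011.10340}.

\bibitem{BurZvo} {\bf Yu.\ Burman, D.\ Zvonkine.} {\em Cycle factorizations
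and one-faced graph embeddings.} -- European J.\ Combin.~{\bf 31} (2010),
pp.~129--144. {\tt arXiv:0810.3892}.

\bibitem{ChaDou} {\bf G.\ Chapuy, T.\ Douvropoulos.} {\em Coxeter
factorizations with generalized Jucys--Murphy weights and Matrix Tree
theorems for reflection groups.} -- {\tt arXiv:2012.04519}.

\bibitem{Denes} {\bf J.\ D\'enes.} {\em The representation of a permutation
as the product of a minimal number of transpositions, and its connection
with the theory of graphs.} -- Magyar Tud.\ Akad.\ Mat.\ Kutat\'o Int.\
K\"ozl.~{\bf 4} (1959), pp.~63--71.

\bibitem{Goulden} {\bf I.P.\ Goulden.} {\em A differential operator for
symmetric functions and the combinatorics of multiplying transpositions.} --
Trans.\ Amer.\ Math.\ Soc.~{\bf 344} (1994), pp.~421--440.

\bibitem{HPS} {\bf C.\ Hall, D.\ Puder, W.F.\ Sawin.} {\em Ramanujan
coverings of graphs.} -- {\tt arXiv:1506.02335}.

\bibitem{Jackson} {\bf D.M.\ Jackson.} {\em Some combinatorial problems
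associated with products of conjugacy classes of the symmetric group.} --
J.\ Combin.\ Theory Ser.~A~{\bf 49} (1988), pp.~363--369.

\bibitem{LanZvo} {\bf S.K.\ Lando, A.K.\ Zvonkin.} {\em Graphs on surfaces
and their applications.} -- Springer, Berlin, 2004.

\bibitem{MSS} {\bf A.W.\ Marcus, D.A.\ Spielman, N.\ Srivastava.} {\em
Interlacing families IV: bipartite Ramanujan graphs of all sizes.} --
{\tt arXiv:1505.08010}.

\bibitem{ShShVa} {\bf B.\ Shapiro, M.\ Shapiro, A.\ Vainshtein.} {\em
Ramified coverings of $S^2$ with one degenerate branching point and
enumeration of edge-ordered graphs.} -- Amer.\ Math.\ Soc.\ Transl.\
Ser.~2~{\bf 180} (1997), pp.~219--227.

\end{thebibliography}

\end{document}
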